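\documentclass{amsart}
\usepackage{mathtools, amssymb, mathrsfs, enumerate, hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\cG{\mathscr{G}}
\newcommand\cV{\mathscr{V}}
\renewcommand\AA{\mathbb{A}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\renewcommand\H{\operatorname{H}}
\renewcommand\hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\aut{\operatorname{Aut}}
\newcommand\spec{\operatorname{Spec}}
\newcommand\Id{\operatorname{Id}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\diag}{\operatorname{diag}}

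\begin{document}

\title[Neutral representations in dimension $\le 3$: an elementary proof]{An elementary proof of the classification of neutral representations in dimension $\le 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	A representation of a finite group is \emph{neutral} when each gerbe carrying a twisted form of it has a rational point. G. Bresciani and T. Yang determined the faithful neutral representations in dimension $\le 2$ in every characteristic, and in dimension $3$ in characteristic $0$.

	We give a short proof of their theorem. The abelian exceptions all come from one dichotomy for lattices with an automorphism of order $2$ or $3$. The non-abelian case reduces to the abelian one through the Frattini argument and Burnside's normal complement theorem. We need neither the Lang--Nishimura theorem, nor results on quotient singularities, nor the list of finite subgroups of $\PGL_{3}$.
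\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $k_{0}$ is a perfect field, $K$ is an algebraic closure of it, and $k$ denotes an arbitrary extension of $k_{0}$.

Let $G \subseteq \GL_{r}(K)$ be a finite group. A \emph{twisted form} of its representation on $\AA^{r}$ is a vector bundle $\cV \to \cG$ on a gerbe over some $k$ which becomes isomorphic to $[\AA^{r}/G] \to BG$ over $\bar{k}$, for some $k_{0}$-embedding $K \subseteq \bar{k}$. One calls $G$ \emph{neutral} if $\cG(k) \neq \emptyset$ for all twisted forms.

This notion is due to G. Bresciani, A. Vistoli and T. Yang \cite{BVY}. It comes from the theory of fields of moduli: the obstruction to descending a variety to its field of moduli is a gerbe \cite{BVmoduli}, and cohomology groups or tangent spaces of the variety provide vector bundles on that gerbe.

\subsection{The classification in dimension $\le 3$}

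Our purpose is to reprove the classification obtained by Bresciani and Yang \cite[Theorems 1.4 and 1.5]{BY}. In their notation, $\SL_{r}^{(c)} \subseteq \GL_{r}$ is defined by $(\det M)^{c} = 1$, and $\SL_{(2,1)}^{(c_{1},c_{2})}$ consists of the pairs $(M,z) \in \GL_{2} \times \GL_{1} \subseteq \GL_{3}$ with $(\det M)^{c_{1}}z^{c_{2}} = 1$. Put
\[
M_{0}=\begin{pmatrix} 1&0&0\\ 0&\zeta_{3}&0\\ 0&0&\zeta_{3}^{2}\end{pmatrix},\qquad
M_{1}=\begin{pmatrix} 0&0&1\\ 1&0&0\\ 0&1&0\end{pmatrix},
\]
\[
M_{2}=-\begin{pmatrix} 1&0&0\\ 0&0&1\\ 0&1&0\end{pmatrix},\qquad
M_{3}=\frac{1}{2\zeta_{3}+1}\begin{pmatrix} 1&1&1\\ 1&\zeta_{3}&\zeta_{3}^{2}\\ 1&\zeta_{3}^{2}&\zeta_{3}\end{pmatrix}.
\]
These matrices have determinant $1$. The images of $M_{0}, \dots, M_{i}$ generate a subgroup $H_{i} \subseteq \PGL_{3}(K)$.

\begin{theorem}[Bresciani--Yang]\label{thm:gl2}
	All finite subgroups of $\GL_{1}(K)$ are neutral. A finite subgroup of $\GL_{2}(K)$ fails to be neutral if and only if $\cha k_{0} \neq 2$ and it is conjugate to
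	\[G_{m,n} = \left< \diag(\zeta_{2m},\zeta_{2m}),\ \diag(\zeta_{2n}^{-1},\zeta_{2n}) \right>\]
	for some $m, n \ge 1$ prime to $\cha k_{0}$. This group is the inverse image in $\SL_{2}^{(m)}$ of $\left<\diag(1,\zeta_{n})\right> \subseteq \PGL_{2}(K)$.
\end{theorem}

\begin{theorem}[Bresciani--Yang]\label{thm:gl3}
	Suppose that $\cha k_{0} = 0$. A finite subgroup of $\GL_{3}(K)$ fails to be neutral if and only if it is conjugate to a group of one of the following types, where $a,c,d,m,n$ are positive integers and $c_{1},c_{2}$ are integers.
	\begin{enumerate}[\upshape (A)]
		\item The inverse image in $\SL_{3}^{(c)}$ of
		\[\left< \diag(\zeta_{a},1,1),\ \diag(1,\zeta_{a},1),\ \diag(\zeta_{an},\zeta_{an}^{d},1) \right> \subseteq \PGL_{3}(K),\]
		where $d^{2}-d+1 \equiv 0 \pmod{n}$.
		\item The inverse image in $\SL_{(2,1)}^{(c_{1},c_{2})}$ of
		\[\left< \diag(\zeta_{2m},\zeta_{2m},1),\ \diag(\zeta_{2n},\zeta_{2n}^{-1},1) \right> \subseteq \PGL_{3}(K),\]
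		where $2c_{1}+c_{2} \neq 0$.
		\item The inverse image in $\SL_{3}^{(c)}$ of $H_{2}$.
		\item The inverse image in $\SL_{3}^{(c)}$ of $H_{3}$, provided that $\zeta_{3} \notin k_{0}$.
	\end{enumerate}
\end{theorem}

The only earlier proof we know is the one in \cite{BY}. It starts from Bresciani's solution of the projective problem \cite{BreP1, BrePlane}, which in the plane runs through the list of finite subgroups of $\PGL_{3}$. It also uses the Lang--Nishimura theorem for tame stacks \cite{BVval}, the arithmetic of surface quotient singularities \cite{BreSing}, and a theory of normalizers of morphisms of gerbes. The lifts to $\GL_{3}$ of each remaining projective group are then examined by explicit computations with lattices and conics.

\subsection{Splitting extensions of the Galois group}

We regard a twisted form as an extension $E$ of the absolute Galois group by $G$, acting semilinearly on a vector space. The question is whether $E$ splits. There are three steps.

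First, $E$ splits as soon as it preserves a $G$-orbit of complete flags.

Second, if $G$ is diagonalizable, it lies in a maximal torus $T$ normalized by $E$. Under a permutation of order $2$ or $3$, the character lattice of $T/G$ either has a permuted basis, or is the sum of its invariant part and its part of norm zero. If the first case always occurs, $E$ splits. The lattices of the second kind are exactly those of the groups $G_{m,n}$, (A) and (B), and a single counterexample covers all three families.

Third, in dimension $3$ the first two steps show that a non-split $E$ with $G$ non-abelian cannot normalize a reducible, non-scalar subgroup of $G$. Applied to Sylow normalizers, this gives the hypothesis of Burnside's theorem at each prime $p \neq 3$. Only $H_{1}$, $H_{2}$, $H_{3}$ survive, and we treat them together by passing to the centralizer of an involution.

\subsection{Ideas taken from earlier work}

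The use of group extensions for non-abelian $\H^{2}$, and of Sylow normalizers to shrink them, goes back to T. A. Springer \cite{Springer}; see also \cite{FSS}. Our flag criterion iterates the argument for faithful line bundles of \cite[Lemma 7.1]{BVY} and \cite[Lemma 2.3]{BY}. Lemma~\ref{lem:plane} is a known argument about the canonical model of a quotient curve, see \cite{DE, Huggins, BreP1}.

The idea of deducing neutrality from a permutation basis of the characters of $T/G$ is that of \cite[Theorem 1.6]{BY}, while Lemma~\ref{lem:lattice} is a small case of the Diederichsen--Reiner theorem \cite{Reiner}. Counterexamples over $K((s))((t))$ appear in \cite{BrePlane}, and ours for type (D) is a local version of the one in \cite[\S 5.5]{BY}. We prove what we use of all these.

\subsection{Structure of the paper}

Section~\ref{sect:previous} lists the textbook facts on which we rely. Section~\ref{sect:ext} introduces semilinear extensions, and section~\ref{sect:diag} studies them for diagonal groups. Theorem~\ref{thm:gl2} is proved in section~\ref{sect:dim2}, and Theorem~\ref{thm:gl3} in section~\ref{sect:gl3}.

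\subsection{Notations and conventions}

A field $k$ comes with a separable closure $k^{s}$ and an arbitrary $k_{0}$-embedding $K \subseteq k^{s}$. We write $\Gamma = \gal(k^{s}/k)$. The $\zeta_{n} \in K$ are a compatible system of primitive roots of unity, and $\mu_{n} = \left<\zeta_{n}\right>$. A bar over a linear group denotes its image in the projective group, and $[a,b] = aba^{-1}b^{-1}$. Actions of profinite groups have open stabilizers, and splittings are continuous.

\section{Previous results}\label{sect:previous}

Besides elementary group theory, Galois descent, and the Riemann--Hurwitz and Riemann--Roch formulas in genus $0$, we use the following classical facts.

\begin{theorem}[{Hilbert 90, \cite[X.1]{SerreLF}}]\label{thm:90}
	If $\Gamma$ acts semilinearly on a $k^{s}$-vector space $U$, then $U = U^{\Gamma} \otimes_{k} k^{s}$. If $\Lambda$ is a $\Gamma$-module with a finite $\ZZ$-basis permuted by $\Gamma$, then $\H^{1}(\Gamma, \hom(\Lambda, k^{s*})) = 0$.
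\end{theorem}

The second statement reduces to $\Lambda = \ZZ$ by Shapiro's lemma.

\begin{theorem}[{\cite[I.3.4 and II.2.2]{SerreGC}}]\label{thm:cd}
	If $\cha k = p > 0$, each profinite extension of $\Gamma$ by a finite $p$-group splits.
\end{theorem}

\begin{theorem}[{Burnside, \cite[Theorem 5.13]{Isaacs}}]\label{thm:burnside}
	If a Sylow subgroup $P$ of a finite group is central in its normalizer, then $P$ has a normal complement.
\end{theorem}

We also need two consequences of the structure of tamely ramified extensions \cite[IV.2]{SerreLF}. A finite Galois extension of $K((s))((t))$ of degree prime to the characteristic is abelian, since it is contained in one obtained by extracting roots of $s$ and $t$. In characteristic $0$, the inertia subgroup of the absolute Galois group of $k_{0}((t))$ is normal and procyclic, fixes $K$, and moves $\sqrt{t}$.

Finally, by the Noether--Deuring theorem, representations of a finite group which become isomorphic over a larger field are already isomorphic. Thus conjugacy of finite subgroups of $\GL_{r}(K)$ may be tested over $k^{s}$.

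\section{Semilinear extensions}\label{sect:ext}

Let $V$ be a $k^{s}$-vector space of dimension $r \ge 1$, and $G \subseteq \GL(V)$ a finite group.

\begin{definition}
	A \emph{semilinear extension} of $G$ over $k$ is an exact sequence of profinite groups
	\[1 \to G \to E \to \Gamma \to 1\]
	with an additive action of $E$ on $V$ extending that of $G$, such that $e(\lambda v) = \gamma(\lambda)e(v)$ whenever $e \in E$ lies over $\gamma \in \Gamma$.
\end{definition}

The action of $E$ on $V$ is then faithful, and $E$ acts by conjugation on $\GL(V)$ and $\PGL(V)$. The following standard dictionary is our only contact with gerbes.

\begin{lemma}\label{lem:dictionary}
	A finite group $G \subseteq \GL_{r}(K)$ is neutral if and only if, over every $k$, all semilinear extensions of $G \subseteq \GL_{r}(k^{s})$ split.
\end{lemma}

\begin{proof}
	Let $\cV \to \cG$ be a twisted form. As $\cG$ is \'etale over $k$, it has a $k^{s}$-point $x$, unique up to isomorphism. The pairs $(\gamma, \phi)$ with $\gamma \in \Gamma$ and $\phi: \gamma^{*}x \simeq x$ form an extension $E$ of $\Gamma$ by $\aut(x)$, which acts semilinearly on $x^{*}\cV$. By Noether--Deuring, $\aut(x) = G$ in a suitable basis. A splitting of $E$ is a Galois descent datum on $x$, so one exists precisely when $\cG(k) \neq \emptyset$.

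	Conversely, given $E$, take an open normal subgroup $U$ fixing a basis of $V$. It maps isomorphically onto $\gal(k^{s}/l)$ for a finite Galois extension $l/k$. Then $E$ arises as above from the twisted form $[V^{U}/(E/U)] \to [\spec l/(E/U)]$.
\end{proof}

If $k$ is finite, then $\Gamma = \hat{\ZZ}$ and $E$ splits. \emph{From now on $k$ is infinite}, and $E$ denotes a semilinear extension of $G$.

\subsection{Supplements and flags}

A \emph{supplement} is an open subgroup $E' \subseteq E$ which maps onto $\Gamma$. It is a semilinear extension of $G' = G \cap E'$, and if it splits then so does $E$.

Supplements are produced by the \emph{Frattini argument}: if $E$ acts on a set on which $G$ is transitive, the stabilizer $E'$ of an element satisfies $GE' = E$, so it is a supplement.

\begin{lemma}\label{lem:flag}
	If some $G$-orbit of complete flags in $V$ is stable under $E$, then $E$ splits.
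\end{lemma}

\begin{proof}
	Passing to a supplement, we may suppose that $E$ fixes a complete flag. Let $L$ be one of its graded pieces. The group $G$ acts on $L$ by a character, with image $\mu_{m}$ for some $m$ prime to $\cha k$. Thus $\Gamma$ acts on $L^{\otimes m}$, and by Theorem~\ref{thm:90} it fixes a non-zero vector, which we can write as $v^{\otimes m}$. The set $\mu_{m}v \subseteq L$ is an $E$-stable $G$-orbit. After replacing $E$ with the stabilizer of $v$, the group $G$ acts trivially on $L$.

	Doing this for each graded piece makes $G$ unipotent. In characteristic $0$ it is then trivial. In characteristic $p$ it is a $p$-group, and Theorem~\ref{thm:cd} applies.
\end{proof}

\subsection{Stable sets of lines}

\begin{lemma}\label{lem:axes}
	Let $W \subseteq V$ be an $E$-stable subspace on which $G$ is diagonalizable. Then $W$ is a direct sum of $G$-stable lines which are permuted by $E$.
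\end{lemma}

\begin{proof}
	Conjugation gives a semilinear action of $\Gamma = E/G$ on $A = \End_{G}(W)$, so $A = A^{\Gamma} \otimes_{k} k^{s}$. The discriminant of the characteristic polynomial is not identically zero on $A$, because $G$ is diagonalizable. As $k$ is infinite, it is non-zero at some $a \in A^{\Gamma}$. Take the eigenlines of $a$.
\end{proof}

\begin{lemma}\label{lem:plane}
	Let $W \subseteq V$ be an $E$-stable subspace of dimension $2$ on which $G$ is not diagonalizable. Then some $G$-orbit of lines in $W$ is stable under $E$.
\end{lemma}

\begin{proof}
	Dividing $E$ by the kernel of $G \to \GL(W)$, we may suppose $V = W$. If $p = \cha k$ divides $|G|$, each Sylow $p$-subgroup of $G$ fixes exactly one line. By Sylow's theorem these lines form the required orbit.

	Otherwise $\PP(W) \to C = \PP(W)/G$ is a tame Galois cover of genus $0$ curves, of degree $N > 1$. Its ramification points are eigenlines of non-scalar elements of $G$, so they are defined over $k^{s}$. If there are $b$ branch points, with indices $e_{1}, \dots, e_{b}$, then
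	\[\sum_{i=1}^{b}\left(1 - \frac{1}{e_{i}}\right) = 2 - \frac{2}{N}.\]
	Hence $b$ is $2$ or $3$. If $b = 2$, then $e_{1} = e_{2} = N$ and $G$ preserves two lines, against the hypothesis. So $b = 3$.

	The action of $\Gamma = E/G$ descends $C$ and its reduced branch divisor to $k$. Adding a canonical divisor, we obtain a divisor of degree $1$, and hence a $k$-point by Riemann--Roch. The fibre over this point is \'etale or consists of ramification points, so its points are defined over $k^{s}$. They form an $E$-stable $G$-orbit.
\end{proof}

\subsection{Non-split extensions}

Let $F \subseteq \GL_{r}(K)$ be a finite group containing $G$ as a normal subgroup. Suppose that $\Gamma$ preserves $F$ and $G$, and acts trivially on $F/G$. A continuous homomorphism $\phi: \Gamma \to F/G$ defines a semilinear extension
\begin{equation}\label{eq:ephi}
	E_{\phi} = \{(f,\gamma) \in F \rtimes \Gamma \mid fG = \phi(\gamma)\},
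\end{equation}
where $(f,\gamma)$ acts on $(k^{s})^{r}$ by $v \mapsto f\gamma(v)$.

\begin{lemma}\label{lem:commuting}
	Let $G$ be normal in a finite group $F \subseteq \GL_{r}(K)$ of order prime to $\cha k_{0}$, with $F/G \simeq (\ZZ/\ell)^{2}$. If no abelian subgroup of $F$ maps onto $F/G$, then $G$ is not neutral.
\end{lemma}

\begin{proof}
	Take $k = K((s))((t))$, and let $\phi: \Gamma \to F/G$ be the surjection given by $k(s^{1/\ell}, t^{1/\ell})$. Since $\Gamma$ fixes $F$, a splitting of $E_{\phi}$ lifts $\phi$ to a homomorphism $\Gamma \to F$. Its image would be abelian, as recalled in section~\ref{sect:previous}.
\end{proof}

\section{Diagonal subgroups}\label{sect:diag}

Let $r \in \{2,3\}$, let $T \subseteq \GL_{r}(k^{s})$ be the group of diagonal matrices, and $X = \ZZ^{r}$ its lattice of characters. To a finite subgroup $G \subseteq T$ we attach the lattice $\Lambda \subseteq X$ of characters trivial on $G$. This is a bijection onto the sublattices of finite index prime to $\cha k$, and
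\[[X : \Lambda] = |G|, \qquad T/G = \hom(\Lambda, k^{s*}).\]

A permutation $\sigma \neq 1$ in $S_{r}$ is a cycle of prime length $\ell \le 3$. Put
\[\nu = 1 + \sigma + \dots + \sigma^{\ell-1}, \qquad X_{0} = \ker \nu = (\sigma - 1)X, \qquad \Lambda_{0} = \Lambda \cap X_{0}.\]
Thus $X_{0}$ consists of the vectors supported on the cycle whose coordinates add up to $0$. It is free of rank $1$ over the principal ideal domain $R = \ZZ[\sigma]/(\nu)$, which is $\ZZ$ or the ring of Eisenstein integers. The same then holds for each non-zero $\sigma$-stable subgroup of $X_{0}$.

\begin{definition}
	The group $G$ is \emph{$\sigma$-decomposable} if $\sigma\Lambda = \Lambda$ and $\Lambda = \Lambda^{\sigma} \oplus \Lambda_{0}$.
\end{definition}

\subsection{Non-split extensions give decomposable groups}

\begin{lemma}\label{lem:lattice}
	If $\sigma\Lambda = \Lambda$, then $G$ is $\sigma$-decomposable or $\Lambda$ has a basis permuted by $\sigma$.
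\end{lemma}

\begin{proof}
	The $R$-module $\Lambda/\Lambda^{\sigma} \simeq (\sigma-1)\Lambda$ is free of rank $1$; let $u \in \Lambda$ lift a generator. A basis $B$ of $\Lambda^{\sigma}$, together with $u, \dots, \sigma^{\ell-2}u$, is then a basis of $\Lambda$. Adding $w \in \Lambda^{\sigma}$ to $u$ changes $\nu u \in \Lambda^{\sigma}$ by $\ell w$. Since $\ell \le 3$, we can arrange that all coordinates of $\nu u$ in $B$ are $0$ or $\pm 1$.

	If $\nu u = 0$, then $\Lambda = \Lambda^{\sigma} \oplus \Lambda_{0}$. Otherwise, in our basis of $\Lambda$ we can replace one element of $B$ by $\nu u$, and then $\nu u$ by $\sigma^{\ell-1}u$. The resulting basis is permuted by $\sigma$.
\end{proof}

\begin{proposition}\label{prop:torus}
	Let $E$ be a non-split semilinear extension of $G \subseteq T$ which permutes the coordinate axes, with image $S \subseteq S_{r}$. Then $G$ is $\sigma$-decomposable for some $\sigma \neq 1$ in $S$.
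\end{proposition}

\begin{proof}
	Write $e \in E$ as $t_{e}\pi_{\gamma}$, where $t_{e} \in T$ and $\pi_{\gamma}$ is a semilinear map permuting the standard basis. The map $\pi_{\gamma}$ depends only on the image $\gamma \in \Gamma$ of $e$, and is multiplicative in $\gamma$. Let $\Gamma$ act on $T$ through conjugation by $\pi_{\gamma}$, or equivalently by $e$. This action preserves $G$. So does the coordinatewise Galois action, hence so does $S$. Thus $T/G = \hom(\Lambda, k^{s*})$ as $\Gamma$-modules, with $\Gamma$ acting on $\Lambda$ through $S$.

	The map $\gamma \mapsto t_{e}G$ is a cocycle. If it were a coboundary, there would be $t \in T$ with $t\pi_{\gamma}t^{-1} \in Ge$ for all $e$, and $\gamma \mapsto t\pi_{\gamma}t^{-1}$ would split $E$. Therefore $\H^{1}(\Gamma, T/G) \neq 0$.

	Suppose that the conclusion fails. For $\ell = 2, 3$, let $\Gamma_{\ell} \subseteq \Gamma$ be the inverse image of a Sylow $\ell$-subgroup of $S$, which has order $1$ or $\ell$. By Lemma~\ref{lem:lattice}, $\Gamma_{\ell}$ permutes a basis of $\Lambda$, so $\H^{1}(\Gamma_{\ell}, T/G) = 0$ by Theorem~\ref{thm:90}. The indices of $\Gamma_{2}$ and $\Gamma_{3}$ are coprime, so restriction and corestriction give $\H^{1}(\Gamma, T/G) = 0$, a contradiction.
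\end{proof}

\subsection{Decomposable groups are not neutral}

Identify $\sigma$ with its permutation matrix, and consider the homomorphism $\partial : T \to T$ given by $\partial t = [\sigma, t]$.

\begin{proposition}\label{prop:decomposable}
	Suppose that $G$ is $\sigma$-decomposable and $\ell \neq \cha k$. Then there is $t \in T$ with $\partial t \in G \smallsetminus \partial G$, and $G$ is not neutral.
\end{proposition}

\begin{proof}
	The group $\Lambda_{0}/(\sigma-1)\Lambda_{0} \simeq R/(\sigma-1)$ has order $\ell$. Using the projection $\Lambda \to \Lambda_{0}$, we get a $\sigma$-invariant homomorphism $\Lambda \to \mu_{\ell}$ which is non-trivial on $\Lambda_{0}$. As an element of $T/G$, it is the class of some $t \in T$ with $t^{\ell} \in G$ and $\partial t \in G$. If $\partial t = \partial g$ with $g \in G$, then $tg^{-1}$ is fixed by $\sigma$, hence killed by $X_{0} = (\sigma-1)X$. Then $\Lambda_{0}$ kills $t$, which is false.

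	The matrix $t$ has finite order, so its entries lie in $K$. Let $F = \left<G, \sigma, t\right>$, so that $F/G \simeq (\ZZ/\ell)^{2}$. A subgroup mapping onto $F/G$ contains $g_{1}\sigma$ and $tg_{2}^{-1}$ for some $g_{1}, g_{2} \in G$. Their commutator is $\partial t \cdot (\partial g_{2})^{-1} \neq 1$, so Lemma~\ref{lem:commuting} applies.
\end{proof}

\section{Neutral subgroups of $\GL_{1}$ and $\GL_{2}$}\label{sect:dim2}

\begin{proof}[Proof of Theorem~\ref{thm:gl2}]
	In dimension $1$ there is only one flag, and Lemma~\ref{lem:flag} applies.

	In dimension $2$, the lattices of $(1\,2)$-decomposable groups are
	\[\Lambda = \ZZ(m,m) \oplus \ZZ(n,-n),\]
	where $m, n \ge 1$ and the index $2mn$ is prime to the characteristic. In particular there are none in characteristic $2$. The corresponding group is
	\begin{equation}\label{eq:gmn}
		\{\diag(x,y) \mid (xy)^{m} = (x/y)^{n} = 1\}.
	\end{equation}
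	This is the inverse image of $\left<\diag(1,\zeta_{n})\right>$ in $\SL_{2}^{(m)}$. Its scalars form $\mu_{2m}$ and it contains the lift $\diag(\zeta_{2n}^{-1},\zeta_{2n})$ of $\diag(1,\zeta_{n})$, so it equals $G_{m,n}$. It is not neutral, by Proposition~\ref{prop:decomposable}.

	Conversely, let $G$ have a non-split semilinear extension. By Lemmas~\ref{lem:plane} and~\ref{lem:flag}, $G$ is diagonalizable. By Lemma~\ref{lem:axes} and Proposition~\ref{prop:torus}, it is $(1\,2)$-decomposable in a suitable basis.
\end{proof}

\section{Neutral subgroups of $\GL_{3}$}\label{sect:gl3}

Now $\cha k_{0} = 0$ and $\dim V = 3$. In view of Lemma~\ref{lem:dictionary}, Theorem~\ref{thm:gl3} is the union of Propositions~\ref{prop:abelian}, \ref{prop:hessian} and~\ref{prop:examples} below.

\subsection{Types (A) and (B)}

\begin{proposition}\label{prop:abelian}
	A finite abelian subgroup of $\GL_{3}(K)$ fails to be neutral if and only if it is conjugate to a group of type {\upshape (A)} or {\upshape (B)}.
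\end{proposition}

\begin{proof}
	By Lemma~\ref{lem:axes} and Propositions~\ref{prop:torus} and~\ref{prop:decomposable}, we only have to list the $\sigma$-decomposable groups for $\sigma = (1\,2)$ and $\sigma = (1\,2\,3)$.

	Let $\sigma = (1\,2)$. Choose a basis of $\Lambda^{\sigma}$ whose first vector generates the kernel of the sum of the coordinates. We see that the lattices in question are
	\[\ZZ(m,m,-2m) \oplus \ZZ(c_{1},c_{1},c_{2}) \oplus \ZZ(n,-n,0), \qquad 2c_{1}+c_{2} \neq 0.\]
	The middle vector is the equation of $\SL_{(2,1)}^{(c_{1},c_{2})}$. The other two are trivial on scalars, and cut out in $\PGL_{3}$ the classes $\diag(x,y,1)$ with $(xy)^{m} = (x/y)^{n} = 1$. Comparing with \eqref{eq:gmn}, we get type (B).

	Let $\sigma = (1\,2\,3)$. The lattices are $\ZZ(c,c,c) \oplus \Lambda_{0}$, where $\Lambda_{0} \subseteq X_{0}$ is any $\sigma$-stable subgroup of finite index. As $X_{0}$ is the character lattice of $\bar{T}$, the groups are the inverse images in $\SL_{3}^{(c)}$ of the $\sigma$-stable finite subgroups $D \subseteq \bar{T}$.

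	In the coordinates $\diag(x,y,1)$ on $\bar{T}$, we have $\sigma(x,y) = (y^{-1}, xy^{-1})$. A finite subgroup $D \simeq \ZZ/a \times \ZZ/an$ contains $\mu_{a} \times \mu_{a}$. Hence it is the inverse image, under the $a$-th power map, of a cyclic group $\left<(\zeta_{n}^{b}, \zeta_{n}^{d})\right>$ with $\gcd(b,d,n) = 1$. It is $\sigma$-stable if and only if $(-d, b-d)$ is a multiple of $(b,d)$ modulo $n$. This forces $b$ to be a unit modulo $n$, so we may take $b = 1$. The condition then reads $1 - d \equiv -d^{2} \pmod{n}$, and we get type (A).
\end{proof}

\subsection{Reducible normal subgroups}

\begin{lemma}\label{lem:21}
	Suppose that $E$ does not split and preserves both summands of a decomposition $V = W \oplus L$, with $\dim W = 2$. Then $G$ is abelian. Moreover, there is $x \in k^{s*}$ such that
	\begin{enumerate}[\upshape (1)]
		\item some $g \in G$ is trivial on $L$ and has eigenvalues $x, x^{-1}$ on $W$, and
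		\item no element of $G$ has eigenvalues on $W$ whose ratio is $x^{\pm 1}$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	A line in $W$ determines a complete flag of $V$. So $G$ is diagonalizable on $W$, and hence on $V$, by Lemmas~\ref{lem:plane} and~\ref{lem:flag}. Take as axes the two lines of $W$ given by Lemma~\ref{lem:axes}, followed by $L$. Then $G$ is $(1\,2)$-decomposable by Proposition~\ref{prop:torus}. Since
	\[\partial \diag(t_{1},t_{2},t_{3}) = \diag(t_{2}/t_{1},\ t_{1}/t_{2},\ 1),\]
	the element $g = \partial t \in G \smallsetminus \partial G$ of Proposition~\ref{prop:decomposable} gives (1) and (2).
\end{proof}

\begin{lemma}\label{lem:normal}
	Suppose that $E$ does not split and normalizes a reducible, non-scalar subgroup $A \subseteq G$. Then $G$ is abelian.
\end{lemma}

\begin{proof}
	The group $A$ has at least two isotypic components in $V$, and $E$ permutes them. Lemma~\ref{lem:21} applies unless they are three lines $L_{1}, L_{2}, L_{3}$ permuted transitively by $E$. In that case the image of $G$ in $S_{3}$ is normal in a transitive group, so it is $1$, $A_{3}$ or $S_{3}$.

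	If it is $1$, then $G$ is abelian. It is not $S_{3}$, since otherwise the six flags $L_{i} \subset L_{i} \oplus L_{j}$ would form an $E$-stable $G$-orbit.

	Suppose that it is $A_{3}$. The stabilizer $E'$ of $L_{3}$ is a supplement, and $G'$ is the group of diagonal elements of $G$. Apply Lemma~\ref{lem:21} to $E'$, with $W = L_{1} \oplus L_{2}$. After possibly inverting $x$, we have $\diag(x,x^{-1},1) \in G'$. Conjugating by an element of $G$ gives $\diag(1,x,x^{-1}) \in G'$, which contradicts~(2).
\end{proof}

\subsection{The normalizer of $H_{1}$}\label{sect:h1}

We recall a few classical facts, with their proofs. They hold over $K$ and over $k^{s}$ alike.

Suppose that $a, b \in \GL_{3}$ have a scalar commutator different from $1$. Taking determinants, and exchanging $a$ and $b$ if necessary, we get $[a,b] = \zeta_{3}\Id$. If $v$ is an eigenvector of $a$, then $v, bv, b^{2}v$ are eigenvectors with distinct eigenvalues, and $b^{3}v$ is a multiple of $v$. Rescale $a$ and $b$ so that $av = v = b^{3}v$. In the basis $v, bv, b^{2}v$ we then have
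\begin{equation}\label{eq:heis}
	a = M_{0}, \qquad b = M_{1}.
\end{equation}

Commutators of lifts define a non-degenerate alternating form on $H_{1} \simeq \FF_{3}^{2}$, with values in $\mu_{3}$. A semilinear map $e$ normalizing $H_{1}$ induces an element $\rho(e) \in \GL_{2}(\FF_{3})$. Its effect on the form shows that
\begin{equation}\label{eq:det}
	\det \rho(e) = 1 \iff \text{the field automorphism of $e$ fixes $\zeta_{3}$}.
\end{equation}
If $N$ is the normalizer of $H_{1}$ in $\PGL_{3}$, the sequence
\begin{equation}\label{eq:norm}
	1 \to H_{1} \to N \xrightarrow{\rho} \SL_{2}(\FF_{3}) \to 1
\end{equation}
is exact. Surjectivity follows from \eqref{eq:heis}, applied to lifts of any symplectic basis of $H_{1}$. If $\rho(g) = 1$, then $[g,-]$ is a character of $H_{1}$, so it equals $[h,-]$ for some $h \in H_{1}$. A lift of $h^{-1}g$ then commutes with $M_{0}$ and $M_{1}$, so it is scalar.

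Direct multiplication gives
\[M_{3}M_{1}M_{3}^{-1} = M_{0}, \qquad M_{3}M_{0}M_{3}^{-1} = M_{1}^{-1}, \qquad M_{3}^{2} = M_{2}.\]
So $M_{2}$ inverts $M_{0}$ and $M_{1}$, we have $\rho(M_{2}) = -1$, and $\rho(M_{3})$ has order $4$. The matrix $M_{2}$ acts as $-1$ on a plane $W$ and as $1$ on a line $L$. Since $M_{3}$ has trace $1$, it is trivial on $L$ and has eigenvalues $\pm\zeta_{4}$ on $W$.

Finally, $\SL_{2}(\FF_{3})$ has a unique Sylow $2$-subgroup, a quaternion group $Q_{8}$. Its six elements of order $4$ are conjugate in $\SL_{2}(\FF_{3})$, so each subgroup of order $4$ has normalizer $Q_{8}$. The image of $Q_{8}$ in $\PGL_{2}(\FF_{3}) \simeq S_{4}$ is the normal Klein subgroup, which is its own centralizer.

\subsection{Non-abelian groups}

\begin{lemma}\label{lem:burnside}
	Suppose that $G$ is not abelian and $E$ does not split. In a suitable basis, $\bar{G}$ is $H_{1}$, $H_{2}$ or $H_{3}$, and $E$ normalizes $H_{1}$.
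\end{lemma}

\begin{proof}
	Let $P$ be a Sylow $p$-subgroup of $G$, with $p \neq 3$. It is reducible, because $3 \nmid |P|$. By the Frattini argument $N_{E}(P)$ is a supplement. Lemma~\ref{lem:normal}, applied to it, shows that $P$ is scalar or $N_{G}(P)$ is abelian. Either way $P$ is central in $N_{G}(P)$, so it is abelian and has a normal complement by Theorem~\ref{thm:burnside}. The intersection $Q$ of these complements, over all $p \neq 3$, is the unique Sylow $3$-subgroup of $G$, and $G/Q$ is abelian.

	If $Q$ were scalar, $G$ would be nilpotent with abelian Sylow subgroups, hence abelian. So $\bar{Q}$ is a non-trivial $3$-group. Let $A \subseteq Q$ be the inverse image of its centre. It is non-scalar and normal in $E$, hence irreducible by Lemma~\ref{lem:normal}. In particular $A$ is not abelian, while its commutators are scalar. By \eqref{eq:heis} we may suppose $H_{1} \subseteq \bar{A}$. Then $\bar{Q}$ centralizes $H_{1}$, so $\bar{Q} = H_{1}$ by \eqref{eq:norm}.

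	Thus $E$ normalizes $H_{1}$, and $\rho(\bar{G}) \simeq \bar{G}/\bar{Q}$ is an abelian subgroup of $Q_{8}$. After conjugation by an element of $N$, it is generated by $1$, $\rho(M_{2})$ or $\rho(M_{3})$.
\end{proof}

\begin{proposition}\label{prop:hessian}
	If $G$ is not abelian and $E$ does not split, then $G$ is conjugate to a group of type {\upshape (C)} or {\upshape (D)}.
\end{proposition}

\begin{proof}
	Choose a basis as in Lemma~\ref{lem:burnside}, with $\bar{G} = H_{i}$. The subset $\rho^{-1}(-1) = H_{1}M_{2}$ of $N$ is stable under $E$. It is a single $H_{1}$-conjugacy class, because $hM_{2}h^{-1} = h^{2}M_{2}$ for $h \in H_{1}$. So the stabilizer $E' \subseteq E$ of $M_{2} \in \PGL_{3}$ is a supplement. It preserves the eigenspaces $W$ and $L$ of $M_{2}$. The image of $G'$ in $\PGL_{3}$ is the centralizer of $M_{2}$ in $H_{i}$, which is $1$, $\left<M_{2}\right>$, $\left<M_{3}\right>$ for $i = 1,2,3$ respectively.

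	Apply Lemma~\ref{lem:21} to $E'$, obtaining $x$ and $g \in G'$. The matrix $g$ is a scalar multiple of a power of $M_{3}$, and it equals that power since both are trivial on $L$. Condition (2) for the identity gives $x \neq 1$. This excludes $i = 1$, and shows that $g = M_{2}$ if $i = 2$. If $i = 3$, then $G'$ contains a scalar multiple of $M_{3}$, so (2) also gives $x \neq -1$ and $g = M_{3}^{\pm 1}$.

	Hence $i \in \{2,3\}$ and $M_{i} \in G$. Commutators are unaffected by scalars, so $G$ also contains
	\[[M_{0},M_{1}] = \zeta_{3}\Id, \qquad [M_{0},M_{2}] = M_{0}^{-1}, \qquad [M_{1},M_{2}] = M_{1}^{-1}.\]
	So $G$ is generated by $M_{0}, \dots, M_{i}$ and its group of scalars, which is $\mu_{3c}$ for some $c$. In other words, $G$ is the inverse image of $H_{i}$ in $\SL_{3}^{(c)}$.

	It remains to exclude the case $i = 3$, $\zeta_{3} \in k_{0}$. Here $\rho(E')$ lies in $\SL_{2}(\FF_{3})$ by \eqref{eq:det} and normalizes $\left<\rho(M_{3})\right>$, so $\rho(E') \subseteq Q_{8}$. The centralizer $C$ of $M_{2}$ in $N$ has index $9$ and meets $H_{1}$ trivially. Thus $\rho: C \to \SL_{2}(\FF_{3})$ is an isomorphism, compatible with conjugation by $E'$.

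	Choose a $C$-conjugate $J$ of $M_{3}$ such that $\rho(J)$ and $\rho(M_{3})$ generate $Q_{8}$. Like $M_{3}$, it has exactly two eigenlines in $W$. Each element of $E'$ conjugates $J$ to $J^{\pm 1}$, and so permutes these two lines. The element $M_{3} \in G'$ exchanges them, as otherwise it would commute with $J$. They therefore give an $E'$-stable $G'$-orbit of flags, contradicting Lemma~\ref{lem:flag}.
\end{proof}

\subsection{Types (C) and (D)}

\begin{proposition}\label{prop:examples}
	The groups of type {\upshape (C)} and {\upshape (D)} are not neutral.
\end{proposition}

\begin{proof}
	Let $G$ be such a group, and let $F$ be the inverse image in $\SL_{3}^{(c)}(K)$ of $\rho^{-1}(Q_{8}) \subseteq N$.

	In type (C), $F/G = Q_{8}/\{\pm 1\} \simeq (\ZZ/2)^{2}$. No abelian subgroup of $Q_{8}$ maps onto this quotient, so the same is true for $F$, and Lemma~\ref{lem:commuting} applies.

	In type (D), $F/G$ has order $2$. Take $k = k_{0}((t))$. Galois automorphisms send each $M_{j}$ to $M_{j}^{\pm 1}$, so they preserve $G$ and $H_{1}$, and hence also $N$ and $F$. Let $\phi: \Gamma \to F/G$ be the character of $k(\sqrt{t})$, and suppose that the extension $E_{\phi}$ of \eqref{eq:ephi} splits. Composing a splitting with $\rho$, we obtain $\psi: \Gamma \to \PGL_{2}(\FF_{3})$.

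	The image of $G$ in $\PGL_{2}(\FF_{3})$ is generated by an involution $\alpha$ of the Klein group $Q_{8}/\{\pm 1\}$. Let $\tau$ be a topological generator of the inertia subgroup of $\Gamma$. It fixes $K$ and moves $\sqrt{t}$, so $\beta = \psi(\tau)$ is the image of an element of $F \smallsetminus G$. Thus $\beta$ is an involution of the Klein group different from $\alpha$.

	Since $G$ is normal in $E_{\phi}$ and inertia is normal in $\Gamma$, the group $\psi(\Gamma)$ centralizes both $\alpha$ and $\beta$. It is therefore contained in $Q_{8}/\{\pm 1\}$. By \eqref{eq:det}, all of $\Gamma$ fixes $\zeta_{3}$. Then $\zeta_{3}$ lies in $k_{0}((t))$, hence in $k_{0}$, contrary to the definition of type (D).
\end{proof}

This completes the proof of Theorem~\ref{thm:gl3}.

\end{document}
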